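\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Hooks and two rows in the Saxl square]
{Colorings, odd cycles, and a short proof \\ of the Saxl conjecture for hooks and two rows}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pak, Panova and Vallejo proved that the tensor square of a large staircase
character of~$S_n$ contains all hooks and all two row shapes. We give a one page
proof which works for every staircase and uses only textbook facts about~$S_n$.
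The two row shapes are obtained by multiplying two Specht polynomials.
The hooks then need no construction, since the multiplicity of a hook
is a sum of two row multiplicities.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{s:intro}

\noindent
Once a conjecture is settled, its early special cases turn into corollaries,
and one tends to stop asking how hard they really were. Yet a special case may
hold for a reason much plainer than either its first proof or the general
solution suggests. This note is about one such case.

\smallskip

Heide, Saxl, Tiep and Zalesski showed that for most simple groups of Lie type,
every irreducible character occurs in the square of the Steinberg
character~\cite{HSTZ}. In 2012, Saxl proposed an analogue for the symmetric
groups, with the \emph{staircase} $\rho_k=(k,k-1,\ldots,1)$ in the leading role
(see~\cite{PPV}).

\begin{conj}[Saxl]
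Let $n=\binom{k+1}{2}$. Then $\chi^\la$ occurs in
$\chi^{\rho_k}\otimes\chi^{\rho_k}$ for all $\la\vdash n$.
\end{conj}

The conjecture was recently proved by OpenAI~\cite{OAI}; see also Slonim's
exposition~\cite{Slo}. An early step towards it was the main theorem of Pak,
Panova and Vallejo \cite[Thm.~1.4]{PPV}, which covers hooks and two row shapes
when $k$ exceeds an unspecified constant. We give a short proof of that theorem
for all~$k$. The only construction we need is in the next lemma, which is a form
of Ikenmeyer's dominance theorem~\cite{Ike}. We prove it by evaluating a single
polynomial.

\begin{lemma}[Coloring Lemma]\label{l:color}
Let $n=\binom{k+1}{2}$, and let $\Omega$ be the set of colorings of $n$ points
with colors $1,\ldots,k$, in which each color~$m$ is used exactly $m$ times.
Then $\chi^{\rho_k}\otimes\chi^{\rho_k}$ contains the permutation character
of~$S_n$ on~$\Omega$.
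\end{lemma}

\begin{thm}\label{t:main}
Let $k\ge 1$ and $n=\binom{k+1}{2}$. Then $\chi^\la$ occurs in
$\chi^{\rho_k}\otimes\chi^{\rho_k}$ whenever
$$
\la=(n-r,r),\ \ 0\le r\le n/2, \qquad\text{or}\qquad
\la=(n-r,1^r),\ \ 0\le r\le n-1.
$$
\end{thm}

The two row case is immediate from the lemma. Most hooks are out of its reach,
and earlier proofs treat them by a second, independent method. Our point is that
the hook case is a formal consequence of the two row case. Writing $g(\la)$ for
the multiplicity of $\chi^\la$ in the square, we show that for $0\le r\le n/2$,
\begin{equation}\label{eq:main}
g(n-r,1^r)\,=\,g(n-r,r)+g(n-r+2,r-2)+g(n-r+4,r-4)+\ldots\,,
\end{equation}
where the sum stops at $g(n)$ or at $g(n-1,1)$.

\smallskip

Section~\ref{s:char} states the standard facts that we use.
Section~\ref{s:known} reviews the earlier proofs, on which nothing here depends.
The whole argument is in Sections~\ref{s:two}--\ref{s:proof}: two row shapes
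first, then hooks, then the Coloring Lemma. Attributions and some by-products are
collected in Section~\ref{s:fin}.

\section{Kronecker products and characters}\label{s:char}

\subsection{Notation}
We write $[\la]$ for the Young diagram of~$\la$, and $\la'$ for the conjugate
partition, so that $\chi^{\la'}=\mathrm{sign}\otimes\chi^\la$. All modules are
complex. A character $\psi$ \emph{contains} a character~$\varphi$ if $\psi-\varphi$ is
a character or zero. By complete reducibility, the character of a module contains
that of each of its quotients.

From now on $k\ge1$ is fixed, $\rho=\rho_k$ and $n=\binom{k+1}{2}$.
For a class function $\varphi$ on~$S_n$, put
$$
g(\varphi)\,=\,\frac1{n!}\sum_{\si\in S_n}\chi^\rho(\si)^2\,\varphi(\si).
$$
Thus $g(\la):=g(\chi^\la)\ge0$ is the \emph{Kronecker coefficient} $g(\la,\rho,\rho)$.

\subsection{Specht polynomials}\label{ss:specht}
Split $n$ variables into blocks whose sizes are the column lengths of a partition
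$\mu\vdash n$. Let $f$ be the product of the differences $x_u-x_v$, one for each
pair of variables lying in a common block. Then the $S_n$-translates of~$f$ span
a module with character~$\chi^\mu$, see~\cite{Spe}. This is the usual construction
of irreducibles by polytabloids \cite[\S\S 2.3--2.4]{Sag}, with a tabloid recorded
as the monomial in which the variables of row~$i$ have exponent $i-1$.

\subsection{Subsets and exterior powers}
Let $\pi_r$ be the permutation character of $S_n$ on $r$-subsets, let $\ve_r$ be
the character of $\bigwedge^r\CC^n$, and let $\xi_r=\chi^{(n-r,1^r)}$. All three
are taken to be zero when $r<0$. For $0\le r\le n/2$, we have
\begin{equation}\label{eq:std}
\pi_r\,=\,\pi_{r-1}+\chi^{(n-r,r)}
\qquad\text{and}\qquad
\ve_r\,=\,\xi_r+\xi_{r-1}\,.
\end{equation}
The first formula is Young's rule for two rows \cite[Thm.~2.11.2]{Sag}. The second
holds because $\CC^n$ is the sum of the trivial and the standard module, and the
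$r$-th exterior power of the latter has character~$\xi_r$ \cite[Exercise~4.6]{FH}.

\subsection{Rim hooks}\label{ss:mn}
Suppose $\si\in S_n$ has a cycle of length~$c$. The Murnaghan--Nakayama rule
\cite[\S 4.10]{Sag} writes $\chi^\mu(\si)$ as a sum over the rim hooks of size~$c$
in~$[\mu]$, and these correspond to the boxes of hook length~$c$. We only need that
$\chi^\mu(\si)=0$ when there is no such box.

\section{Known results}\label{s:known}

\subsection{Character values}
The original proof~\cite{PPV} uses the characters of~$A_n$ to show that $g(\la)>0$
whenever $\chi^\la$ is nonzero on one particular class. The nonvanishing comes
from an analytic monotonicity theorem of Odlyzko and Richmond~\cite{OR}, and the
shapes with small~$r$ are handled by tableau rules for Kronecker coefficients.

\subsection{Dominance order}
The simplest earlier proof known to us is Ikenmeyer's~\cite{Ike}, valid for
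all~$k$. He passes to $\mathrm{GL}_k^3$ by Schur--Weyl duality, builds a highest
weight vector from a hypergraph, and contracts it with a generic symmetric tensor.
This gives all $\la$ comparable to~$\rho$ in the dominance order, and so all two row
shapes. The remaining hooks are reached by a further induction on~$k$, based on the
semigroup property of Kronecker coefficients~\cite{CHM}.

\subsection{Spin and modular characters}
Bessenrodt~\cite{Bes2} obtained all hooks and double hooks from products of spin
characters of the double covers. Bessenrodt, Bowman and Sutton~\cite{BBS} found
further families using the projectivity of the staircase module in characteristic~$2$.

\subsection{The full conjecture}
The proof in~\cite{OAI,Slo} works inside a cyclic submodule of the tensor square.
It first locates there a sign twist of the permutation module on~$\Omega$, and then
proceeds by induction, cutting bands off the staircase. Both steps remain when
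that proof is specialized to hooks.

\section{Two row shapes in the staircase square}\label{s:two}

\begin{prop}\label{p:two}
We have $g(n-r,r)>0$ for all $0\le r\le n/2$.
\end{prop}

\begin{proof}
Choose a set $I\subseteq\{1,\ldots,k\}$ with sum~$r$. (Take $k,k-1,\ldots$ for as
long as the total stays at most~$r$; the remainder is zero or an unused number.)
Sending a coloring to the set of points with colors in~$I$ is an $S_n$-equivariant
map from $\Omega$ onto the $r$-subsets. So the permutation character on~$\Omega$
contains~$\pi_r$, which contains $\chi^{(n-r,r)}$ by~\eqref{eq:std}. Now apply the
Coloring Lemma.
\end{proof}

\section{Hooks in the staircase square}\label{s:hook}

\begin{lemma}\label{l:step}
We have $g(\xi_r)=g(\xi_{r-2})+g(n-r,r)$ for all $0\le r\le n/2$.
\end{lemma}

Iterating the lemma gives~\eqref{eq:main}. It also gives the second half of
Theorem~\ref{t:main}:

\begin{cor}\label{c:hook}
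We have $g(n-r,1^r)>0$ for all $0\le r\le n-1$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{c:hook}]
Since $\rho=\rho'$, we have $g(\la)=g(\la')$, so we may assume $r\le n/2$.
Then $g(\xi_r)\ge g(n-r,r)>0$ by Lemma~\ref{l:step} and Proposition~\ref{p:two}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:step}]
Each box of $[\rho]$ has equal arm and leg, so all hook lengths are odd.
By~\S\ref{ss:mn}, we have $\chi^\rho(\si)=0$ unless all cycles of~$\si$ are odd.

The trace of $\si$ on $\bigwedge^r\CC^n$ is the sum of $\mathrm{sign}(\si|_A)$ over
the $r$-subsets~$A$ with $\si A=A$. If all cycles of $\si$ are odd, these signs are
all~$+1$, and $\ve_r(\si)=\pi_r(\si)$. Hence $g(\ve_r)=g(\pi_r)$ for every~$r$,
and~\eqref{eq:std} gives
$$
g(\xi_r)-g(\xi_{r-2})\,=\,g(\ve_r)-g(\ve_{r-1})\,=\,g(\pi_r)-g(\pi_{r-1})\,=\,g(n-r,r),
$$
as claimed.
\end{proof}

\begin{ex}
For $k=3$, the shapes $(6)$, $(5,1)$, $(4,2)$, $(3,3)$ have multiplicities
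$1,2,3,2$. The hooks $(6)$, $(5,1)$, $(4,1^2)$, $(3,1^3)$ have multiplicities
$1$, $2$, $3+1$, $2+2$.
\end{ex}

\section{Proof of the Coloring Lemma}\label{s:proof}

Take as the $n$ points the boxes $(i,j)$ of~$[\rho]$, where $i,j\ge1$ and
$i+j\le k+1$. Call a coloring \emph{proper} if no color is repeated in a row or in
a column. The coloring by antidiagonals, $\beta(i,j)=i+j-1$, is proper and lies
in~$\Omega$. For $k=4$ it is
$$
\begin{matrix}1&2&3&4\\ 2&3&4\\ 3&4\\ 4\end{matrix}
$$

It is the only proper coloring in~$\Omega$. Indeed, in any such coloring, color~$k$
appears $k$ times, hence once in each row and each column. The bottom row forces it
into the box $(k,1)$. The next row then forces it into $(k-1,2)$, and so on, so it
fills the outer antidiagonal. Delete these boxes and apply induction on~$k$.

Now attach a variable $x_u$ to each box~$u$, order the boxes in any way, and put
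$$
f\,=\prod_{\substack{u<v\\ \text{in the same row}}}(x_u-x_v),
\qquad\quad
h\,=\prod_{\substack{u<v\\ \text{in the same column}}}(x_u-x_v).
$$
In both products the blocks have sizes $k,k-1,\ldots,1$. By~\S\ref{ss:specht}, the
translates of~$f$ and of~$h$ span modules $U$ and~$W$, each with
character~$\chi^\rho$. A coloring $\al$ assigns a number to every variable, so
polynomials can be evaluated at~$\al$. Multiplication and evaluation give an
$S_n$-equivariant linear map
$$
U\otimes W\,\longrightarrow\,\{\text{functions }\Omega\to\CC\},
\qquad p\otimes q\,\longmapsto\,\bigl(\al\mapsto p(\al)\,q(\al)\bigr).
$$
We have $f(\al)\,h(\al)\ne0$ exactly when $\al$ is proper, that is, when
$\al=\beta$. So the image contains the indicator function of~$\beta$. Since $S_n$
is transitive on~$\Omega$, it contains the indicator function of every coloring,
and the map is onto. Thus the permutation module on~$\Omega$ is a quotient of
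$U\otimes W$. This proves the Coloring Lemma, and with it Theorem~\ref{t:main}. \qed

\section{Conclusions and final remarks}\label{s:fin}

\subsection{}
The coloring $\beta$, and the idea of playing the rows of the triangle against its
columns so that only~$\beta$ survives, are due to Ikenmeyer \cite[\S\S4--5]{Ike}.
Versions of the Coloring Lemma in terms of polytabloids appear in the proof of the
dominance case in~\cite{OAI}, and in \cite[Lemma~4.1]{Slo}. Those versions carry
extra information needed for the induction there, and their proofs are longer.
Detecting proper colorings by a product of differences is a classical device in
graph theory, see e.g.~\cite{AT}. What Section~\ref{s:proof} adds is the observation
that this product is the product of two Specht polynomials. This removes the
highest weight vectors, the generic tensor and all sign computations.

By Young's rule, the Coloring Lemma says that $g(\la)$ is at least the Kostka
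number $K_{\la,\rho}$. This is positive for all $\la$ dominating~$\rho$. Together with
$g(\la)=g(\la')$, it recovers Ikenmeyer's dominance theorem in full.

\subsection{}
The relation between hook and two row characters on permutations of odd order is
known, see e.g.~\cite{Bes1}. In characteristic~$2$, Sutton even lifted it to a
filtration of hook Specht modules by two row Specht modules; see \cite[\S5]{Kap}.
The use of characteristic~$2$ to carry positivity from one shape to another in the
Saxl square is due to Bessenrodt, Bowman and Sutton~\cite{BBS}. Lemma~\ref{l:step}
is an elementary instance of their principle, although we have not seen the
identity~\eqref{eq:main} stated before. It takes the place of the semigroup
property in~\cite{Ike}, of the spin characters in~\cite{Bes2}, and of the band
induction in~\cite{OAI}.

\subsection{}
The proof also yields lower bounds. Let
$P(t)=\prod_{m=1}^k(1+t+\ldots+t^m)$. The multiplicity pairing of $\pi_r$ with the
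permutation character on~$\Omega$ is the number of orbits of pairs (coloring,
$r$-subset). An orbit is determined by how many points of each color the subset
has, so this number is $[t^r]\,P(t)$. Hence
$$
g(n-r,r)\,\ge\,[t^r]\,(1-t)P(t) \qquad\text{for } \ 0\le r\le n/2.
$$
Summing as in~\eqref{eq:main} divides the generating function by $1-t^2$, so
$$
g(n-r,1^r)\,\ge\,[t^r]\,\prod_{m=2}^k\,(1+t+\ldots+t^m).
$$
Both sides are symmetric under $r\mapsto n-1-r$, so the last bound holds for all
$0\le r\le n-1$.

\subsection{}
Both halves of the argument are specific to the staircase: one uses its distinct row
and column lengths, and the other its odd hook lengths. We make no claim about the
chopped square and caret shapes also studied in~\cite{PPV}, nor about a shorter proof
of the full Saxl conjecture.

\begin{thebibliography}{HSTZ}

\bibitem[AT]{AT}
N.~Alon and M.~Tarsi, Colorings and orientations of graphs,
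\emph{Combinatorica} \textbf{12} (1992), 125--134.

\bibitem[Be1]{Bes1}
C.~Bessenrodt, Coincidences between characters to hook partitions and 2-part
partitions on classes arising from 2-regular classes,
\emph{Electron. J. Combin.} \textbf{24} (2017), no.~3, P3.17.

\bibitem[Be2]{Bes2}
C.~Bessenrodt, Critical classes, Kronecker products of spin characters, and the
Saxl conjecture, \emph{Algebr. Comb.} \textbf{1} (2018), 353--369.

\bibitem[BBS]{BBS}
C.~Bessenrodt, C.~Bowman and L.~Sutton, Kronecker positivity and 2-modular
representation theory, \emph{Trans. Amer. Math. Soc. Ser.~B} \textbf{8} (2021),
1024--1055.

\bibitem[CHM]{CHM}
M.~Christandl, A.~W.~Harrow and G.~Mitchison, Nonzero Kronecker coefficients and
what they tell us about spectra, \emph{Comm. Math. Phys.} \textbf{270} (2007),
575--585.

\bibitem[FH]{FH}
W.~Fulton and J.~Harris, \emph{Representation Theory: A First Course},
Springer, New York, 1991.

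\bibitem[HSTZ]{HSTZ}
G.~Heide, J.~Saxl, P.~H.~Tiep and A.~E.~Zalesski, Conjugacy action, induced
representations and the Steinberg square for simple groups of Lie type,
\emph{Proc. Lond. Math. Soc.} \textbf{106} (2013), 908--930.

\bibitem[Ike]{Ike}
C.~Ikenmeyer, The Saxl conjecture and the dominance order,
\emph{Discrete Math.} \textbf{338} (2015), 1970--1975.

\bibitem[Kap]{Kap}
Z.~A.~Kapadia, On the submodule structure of hook Specht modules in
characteristic~2, \texttt{arXiv:2405.02039}.

\bibitem[OR]{OR}
A.~M.~Odlyzko and L.~B.~Richmond, On the unimodality of some partition
polynomials, \emph{European J. Combin.} \textbf{3} (1982), 69--84.

\bibitem[OAI]{OAI}
OpenAI, A cyclic polytabloid proof of Saxl's conjecture, preprint (2026),
\texttt{github.com/openai/math}.

\bibitem[PPV]{PPV}
I.~Pak, G.~Panova and E.~Vallejo, Kronecker products, characters, partitions, and
the tensor square conjectures, \emph{Adv. Math.} \textbf{288} (2016), 702--731;
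\texttt{arXiv:1304.0738}.

\bibitem[Sag]{Sag}
B.~E.~Sagan, \emph{The Symmetric Group}, second edition, Springer, New York, 2001.

\bibitem[Slo]{Slo}
Z.~Slonim, The Saxl conjecture, \texttt{arXiv:2612.02906}.

\bibitem[Spe]{Spe}
W.~Specht, Die irreduziblen Darstellungen der symmetrischen Gruppe,
\emph{Math. Z.} \textbf{39} (1935), 696--711.

\end{thebibliography}

\end{document}
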